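\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Connections without closed geodesics: from plugs to closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we ask whether the topology of a closed manifold can force every affine connection on it to have a closed geodesic. We prove that in dimension at least three it never does. Every closed manifold of dimension $n\geq 3$ carries a smooth, torsion-free, geodesically complete connection with no closed geodesic, even as an unparametrized curve. More generally, the set of closed geodesics can be any prescribed link. When the Euler characteristic is non-negative, the same control of closed geodesics is achieved by a Weyl connection in any given conformal class, and by a metric connection of any given Riemannian metric. In particular, the Lyusternik--Fet theorem fails for Gaussian thermostats on every sphere of dimension at least three. The case of negative Euler characteristic rests on a local model that keeps geodesics from returning to a saddle.
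\end{abstract}

\maketitle

\section{Introduction}

The search for closed geodesics is one of the oldest themes in global geometry. On a closed Riemannian manifold every non-trivial free homotopy class contains one. Birkhoff found one on every Riemannian sphere, and Lyusternik and Fet \cite{LF} on every closed Riemannian manifold. Their argument extends to Finsler metrics; see \cite{BM} for the history. All these proofs are variational. A geodesic, however, is defined by an affine connection alone, and many natural connections do not come from a length functional. Examples are the Weyl connections of conformal geometry, whose geodesics are the trajectories of the Gaussian thermostats of statistical mechanics \cite{Wo}.

This raises a basic question: \emph{on which closed manifolds must every connection have a closed geodesic?} Some manifolds are known not to have this property. On a torus there is an elementary example, recalled in Section \ref{sec:examples}. Allout, Belkacem and Zeghib \cite{ABZ} found Lorentzian and other pseudo-Riemannian metrics without closed geodesics on certain compact quotients of Lie groups. Recently Allout and Chaib \cite{AC} constructed a compact pseudo-Riemannian example that is geodesically complete. In these constructions the manifold is chosen together with the connection. To our knowledge, the question has remained open for a manifold given in advance, such as a sphere or a hyperbolic manifold.

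The corresponding problem for non-singular vector fields is the Seifert problem. It was solved by Wilson \cite{Wi} in dimension at least four and by K.~Kuperberg \cite{Ku} in dimension three, by inserting \emph{plugs} in small flow boxes; see \cite{Gi} for the Hamiltonian version. A plug cannot be inserted in this way in the geodesic flow of a connection. The acceleration is quadratic in the velocity, so a change near one tangent vector affects the other directions through the same point.

In this article we answer the question in all dimensions $n\geq3$: there is no such manifold. Every closed manifold of dimension at least three carries a complete torsion-free connection whose closed geodesics are exactly the components of a prescribed, possibly empty, link (Theorem \ref{thm:main}). If the Euler characteristic is non-negative, we also obtain Weyl connections and metric connections with the same closed geodesics, for any given Riemannian metric (Theorem \ref{thm:weyl}).

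We use the plugs of Wilson and Kuperberg on the manifold itself, and then add a strong force that aligns geodesics with the resulting vector field. The difficulty lies in the zeros that this field must have. Zeros of positive index can be taken to be sources, which are harmless. At a saddle, a geodesic may arrive along the field and leave against it, and we have to prevent it from turning around and coming back. Our local model does so by making the direction of the field attracting while forbidding U-turns towards it.

\medskip
\textbf{Organization of the article:}
Section \ref{sec:examples} contains two examples that show the mechanism and its limits. Section \ref{sec:prelim} fixes the notation and records two tools, a convexity lemma and the insertion of plugs. The local models at the zeros are built in Section \ref{sec:models}. In Section \ref{sec:force} we define the connection and determine the asymptotic behaviour of all its geodesics. The existence theorems are proved in Section \ref{sec:existence}, and Section \ref{sec:open} lists what our method leaves open. An appendix recalls the construction of aperiodic plugs.

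\section{Motivating examples}\label{sec:examples}

\subsection{Gaussian thermostats and Weyl connections}
Let $g=\ip{\cdot}{\cdot}$ be a Riemannian metric with Levi-Civita connection $\nabla$, and let $E$ be a vector field. The \emph{Gaussian thermostat} of $(g,E)$ is the equation
\begin{equation}\label{eq:thermostat}
\nabla_u u=E-\ip{E}{u}u,\qquad u=\gamma',\quad |u|=1 .
\end{equation}
Its solutions are the unit speed geodesics of the connection
\begin{equation}\label{eq:metric}
D_XY=\nabla_XY-\ip{X}{Y}E+\ip{E}{Y}X,
\end{equation}
which preserves $g$ and has torsion. As observed by Wojtkowski \cite{Wo}, up to parametrization they are also the geodesics of the Weyl connection
\begin{equation}\label{eq:weyl}
D_XY=\nabla_XY-\ip{X}{Y}E+\ip{E}{Y}X+\ip{E}{X}Y,
\end{equation}
which is torsion-free and preserves the conformal class of $g$. If $E$ is the gradient of a function $h$, then \eqref{eq:weyl} is the Levi-Civita connection of $e^{2h}g$, so on a closed manifold it has closed geodesics.

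\begin{example}
Let $E$ be a constant unit field of irrational direction on a flat torus. Along a solution of \eqref{eq:thermostat} the function $c=\ip{u}{E}$ satisfies $c'=1-c^2$. A periodic solution would have $c=\pm1$, and would be a closed orbit of $E$. Hence there is none.
\end{example}

\subsection{The zeros of the field}
When the Euler characteristic $\chi(M)$ is non-zero, the field $E$ has zeros. The linear fields on Euclidean space show what to expect near them.

\begin{example}
Let $K>0$. For the sink $E(z)=-Kz$, the circles of radius $K^{-1/2}$ centered at the origin solve \eqref{eq:thermostat}. For the source $E(z)=Kz$, the function $|z|^2$ has no local maximum along a solution, so no solution is periodic. For the saddle $E(x,y)=K(-x,y)$ on $\R\times\R^{n-1}$, the $x$-axis is a solution. It reaches the origin along $E$ and leaves it against $E$.
\end{example}

We shall therefore avoid sinks. Sources account for a positive Euler characteristic. For a negative one we use saddles, and most of the work goes into controlling the geodesics that pass through them.

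\section{Preliminaries: forces, convexity and plugs}\label{sec:prelim}

All objects are smooth, and $M$ is a closed connected manifold of dimension $n\geq 3$. It need not be orientable. We fix a Riemannian metric $g$ and write $SM$ for the unit tangent bundle.

\begin{definition}
A \emph{force} is a field $F$ of symmetric bilinear maps $TM\times TM\to TM$. We write $F(u)=F(u,u)$. A \emph{trajectory} of $F$ is a unit speed curve $\gamma$ whose velocity $u=\gamma'$ satisfies
\begin{equation}\label{eq:traj}
\nabla_uu=F(u)-\ip{F(u)}{u}u .
\end{equation}
\end{definition}

Equation \eqref{eq:traj} defines a flow on the compact manifold $SM$, so trajectories exist for all time. If $\gamma(t)$ is a trajectory, so is its \emph{reverse} $\gamma(-t)$. Adding to $F(u)$ a term $\vartheta(u)u$, with $\vartheta$ a one-form, does not change the trajectories.

A force determines the torsion-free connection $D_XY=\nabla_XY-F(X,Y)$. The non-constant geodesics of $D$, parametrized by arc length $t$, are the trajectories of $F$. The speed $\lambda$ of the affinely parametrized geodesic satisfies
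\begin{equation}\label{eq:speed}
(\log\lambda)'=\ip{F(u)}{u},
\end{equation}
and the affine parameter is $\int\lambda^{-1}dt$. By a \emph{closed geodesic} we mean a periodic trajectory. We do not require the affine parametrization to be periodic, so this includes the weakly closed geodesics of \cite{ABZ}.

For a function $f$ on an open subset of $M$ and a unit vector $u$, put
\[
\beta_f(u)=\operatorname{Hess}f(u,u)+df(F(u)).
\]

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item If $\beta_f\geq0$ along a trajectory $\gamma|_{[t_1,t_2]}$, then $f\circ\gamma$ attains its maximum on $[t_1,t_2]$ at an endpoint.
\item If $\beta_f\geq 0$ on a non-empty compact invariant set $\Omega\subset SM$, then $\beta_f=0$ on some non-empty compact invariant subset of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a trajectory, $f''=\beta_f-\ip{F(u)}{u}f'$. With $\lambda>0$ as in \eqref{eq:speed} this reads $(\lambda f')'=\lambda\beta_f$. So if $\beta_f\geq0$, then once $f'$ is non-negative it stays non-negative. This gives (1).

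For (2), take the trajectory through a point of $\Omega$ at which $f$ is maximal. Then $f'(0)=0$, so $f'\geq0$ for $t\geq0$, and by maximality $f$ is constant for $t\geq0$. Hence $\beta_f$ vanishes on this forward orbit and on its $\omega$-limit set.
\end{proof}

The second tool is a relative form of the theorems of Wilson \cite{Wi} and Kuperberg \cite{Ku}. We include the proof in Appendix \ref{app:plugs}.

\begin{lemma}\label{lem:plugs}
Let $v$ be a vector field on $M$, let $S$ be a compact set containing its zeros, and let $O$ be an open neighbourhood of $S$. Assume that every closed orbit of $v$ contained in $O$ lies in $S$. Then there is a vector field that agrees with $v$ near $S$, has the same zeros as $v$, and has all its closed orbits in $S$.
\end{lemma}

\section{Local models at the zeros}\label{sec:models}

Given a vector field $v$, we write
\[
T=v/|v|,\qquad w=\nabla_TT
\]
away from its zeros. Thus $w$ is the curvature vector of the orbits, and $\ip{w}{T}=0$.

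\begin{definition}
A \emph{source ball} is a closed geodesic ball $B(o,r)$ such that, on a neighbourhood of it, $f=\frac12 \operatorname{dist}(o,\cdot)^2$ is smooth with positive definite Hessian and $v=\operatorname{grad}f$.
\end{definition}

The zero at $o$ has index $+1$, and no closed orbit stays in such a neighbourhood.

The model of index $-1$ is needed only when $n\geq4$. We build it in Euclidean space $\R\times\R^{n-1}$, with coordinates $(x,y)$. Choose an odd non-decreasing function $a$ with $a(x)=x$ near $0$ and $a=1$ on $[2,\infty)$. Choose an even function $q$, non-increasing on $[0,\infty)$, with $q=1$ near $0$ and $q=0$ on $[2,\infty)$. We start from the field
\begin{equation}\label{eq:saddle}
-a(x)\,\partial_x+q(x)\,y\cdot\partial_y ,
\end{equation}
which equals $-\operatorname{sign}(x)\,\partial_x$ for $|x|\geq2$.

We now obstruct the two incoming separatrices by a variant of one half of Wilson's plug. Take a small torus of revolution in $\R^3\subset\R^{n-1}$ that passes through $y=0$ and has its axis parallel to $\partial_{y_1}$. Let $N\subset\{|y|\leq\frac12\}$ be a closed tubular neighbourhood of it, with the usual coordinates
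\[
(\varphi_1,\varphi_2,s)\in\mathbb T^2\times D^{n-3}.
\]
Here the torus is $\{s=0\}$, the disc $D^{n-3}$ is $\{|s|\leq1\}$, and $\varphi_1$ is the angle around the axis. The field $\partial_{\varphi_1}$ is orthogonal to $\partial_{\varphi_2}$ and to $\partial_{y_1}$. Put $Y=\partial_{\varphi_1}+\sqrt2\,\partial_{\varphi_2}$.

Choose functions $\sigma\geq0$ and $\tau$ of $(s,x)\in D^{n-3}\times[4,7]$ such that
\begin{itemize}
\item $\sigma=0$ and $\tau=1$ near the boundary;
\item $\sigma>0$ wherever $\tau\leq0$;
\item $\tau<0$ on $\{|s|\leq\frac12,\ x=6\}$.
\end{itemize}
On $\{4\leq x\leq7,\ y\in N\}$, replace \eqref{eq:saddle} by the unit field in the direction of $\sigma Y-\tau\partial_x$. Make the mirror image of this change in $\{x<0\}$. Call the result $v$. It differs from \eqref{eq:saddle} only in
\[
\Pi=\{4\leq|x|\leq7,\ y\in N\}.
\]

\begin{lemma}\label{lem:model}
The field $v$ has the following properties.
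\begin{enumerate}
\item Its only zero is the origin, of index $-1$, and it has no closed orbit.
\item On $\{|x|\leq2\}$, away from the origin, $\ip{w}{(0,y)}\geq0$.
\item On $\Pi$ it is nowhere parallel to $\partial_{y_1}$, and $s$ is constant along its orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The statement about zeros is clear. The hyperplane $x=0$ is invariant, and on it the field is radial. By symmetry it remains to consider a closed orbit in $\{x>0\}$. Outside $\Pi$ the coordinate $x$ decreases strictly, so the orbit lies in $\{x>2\}$ and meets $\Pi$. Then $y\in N$ and $s$ is constant along it. Up to a time change, $x$ solves a scalar autonomous equation, so $x$ is constant as well. The orbit is then an orbit of $Y$, which is not closed.

(2) For $0<x\leq2$ the orbits are graphs $y(x)$ with $y_x=-\mu y$, where $\mu=q/a$ is non-increasing. Hence $y_{xx}=(\mu^2-\mu')y$ with $\mu^2-\mu'\geq0$. The vector $w$ is a positive multiple of the component of $(0,y_{xx})$ normal to $T$. Its product with $(0,y)$ is therefore non-negative. The rest follows by symmetry and continuity.

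(3) Where $\sigma>0$ we have $\ip{v}{\partial_{\varphi_1}}\neq0$, and where $\sigma=0$ the field is parallel to $\partial_x$. Finally $ds(Y)=ds(\partial_x)=0$.
\end{proof}

\begin{definition}
A \emph{saddle block} in $M$ is a copy of $\{|x|\leq13,\ |y|\leq3\}$ near which $g$ is Euclidean and $v$ is the field above. A pair $(g,v)$ is \emph{adapted} if all zeros of $v$ lie in a finite union of pairwise disjoint source balls and saddle blocks.
\end{definition}

By a \emph{link} we mean a closed one-dimensional submanifold of $M$, possibly empty.

\begin{proposition}\label{prop:adapted}
For every link $L\subset M$ there is an adapted pair $(g,v)$, with balls and blocks disjoint from $L$, such that the closed orbits of $v$ are exactly the components of $L$. If $\chi(M)\geq0$, then $g$ can be prescribed and no saddle block is needed.
\end{proposition}

\begin{proof}
If $\chi(M)\geq0$, choose $\chi(M)$ disjoint source balls away from $L$. If $\chi(M)<0$, then $n$ is even, so $n\geq4$. In that case embed $|\chi(M)|$ disjoint saddle blocks away from $L$, and extend their metric to $M$.

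Near $L$, take a field that is tangent to $L$ and non-zero along it, and add a large multiple of $\operatorname{grad}\operatorname{dist}(L,\cdot)^2$. Close to $L$, the distance to $L$ then increases strictly along all orbits not contained in $L$.

Extend these local fields to $M$ so that the new zeros are finite in number. By the Poincar\'e--Hopf theorem their indices add up to $0$. They lie in the complement of the balls, the blocks and a thin tube around $L$, which is connected. We can thus enclose them in a ball in that complement and remove them by Hopf's degree theorem \cite{Mi}.

Now apply Lemma \ref{lem:plugs}, with $S$ the union of $L$, the balls and the blocks, and with $O$ a small neighbourhood of $S$. Its hypothesis holds by Lemma \ref{lem:model}(1).
\end{proof}

\section{The trajectories of a strong force}\label{sec:force}

Fix an adapted pair $(g,v)$. Choose $0<\delta<\frac12$ so that $\{|y|\leq\delta\}\subset\{y\in N:|s|\leq\frac14\}$. We use two open neighbourhoods $U\subset\mathcal C$ of the zeros:
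\begin{itemize}
\item in a source ball of radius $r$, they are the concentric open balls of radii $r/3$ and $2r/3$;
\item in a saddle block, $U=\{|(x,y)|<\delta/2\}$ and $\mathcal C=\{|x|<8,\ |y|<1\}$.
\end{itemize}
Put $M_0=M\setminus U$. Choose functions $\zeta,b,\eta\colon M\to[0,1]$ as follows:
\begin{itemize}
\item $\zeta=0$ near the zeros of $v$, and $\zeta=1$ on $M_0$;
\item $b$ is supported in the sets $\{2<|x|<12,\ |y|<2\}$ of the blocks, and $b=1$ on $Z=\{3\leq|x|\leq11,\ |y|\leq1\}$;
\item $\eta$ is supported in the sets $\{3<|x|<8,\ |y|<1\}$ of the blocks, and $\eta=1$ on $\Pi$.
\end{itemize}
Let $P=\{\eta>0\}$. Note that $|v|=1$ on the support of $b$.

Write $u^\perp=u-\ip{u}{T}T$. In the blocks put $e=(\partial_{y_1})^\perp$. By Lemma \ref{lem:model}(3), $e\neq0$ on $\Pi$. Let $C$ bound the operator norm of $\nabla T$ on $M_0$, put $A=C+1$, and fix $\Lambda>0$ with
\begin{equation}\label{eq:Lambda}
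\tfrac34\Lambda|e|^2>5C+3\quad\text{on }\Pi .
\end{equation}
For $K>0$ we define the force
\begin{equation}\label{eq:force}
F(u)=|u|^2(Kv+\zeta w)-b\,\big(K|u^\perp|^2+A|u|^2\big)T+\Lambda\eta\,|u^\perp|^2e .
\end{equation}
All the data above are independent of $K$, which will be taken large.

The first term of \eqref{eq:force} is a thermostat that turns velocities towards $T$. The second term forbids U-turns in $Z$. The third expels the trajectories that the second might trap. Over $M_0$ we have $F(T)=w+\ip{F(T)}{T}T$, so the orbits of $T$ in $M_0$ are trajectories.

Along a trajectory in $M_0$ we write
\[
c=\ip{u}{T}=\cos\theta,\qquad 0\leq\theta\leq\pi .
\]

\begin{lemma}\label{lem:angle}
Along a trajectory in $M_0$,
\begin{equation}\label{eq:angle}
|c'-(1-c^2)p|\leq(1-c^2)(C+\Lambda|c|),
\end{equation}
where $p=K|v|-b\,(K(1-c^2)+A)$. In particular $p=Kc^2-A$ on $Z$.
\end{lemma}

\begin{proof}
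We have $F(u)=pT+w+\Lambda\eta(1-c^2)e$, with $w$ and $e$ orthogonal to $T$. Since $T-cu=(1-c^2)T-cu^\perp$, equation \eqref{eq:traj} gives
\[
\ip{\nabla_uu}{T}=\ip{F(u)}{T-cu}=(1-c^2)p-c\ip{w}{u^\perp}-\Lambda\eta(1-c^2)c\ip{e}{u^\perp}.
\]
Moreover $\ip{u}{\nabla_uT}=c\ip{u^\perp}{w}+\ip{u^\perp}{\nabla_{u^\perp}T}$. The terms containing $w$ cancel in the sum of these two expressions, which is $c'$. Now use $|u^\perp|^2=1-c^2$ and $|e|\leq1$.
\end{proof}

Let $m=\min(1,\min_{M_0}|v|)$ and $\kappa=Km/4-A-C-\Lambda$. Then $\kappa\to\infty$ as $K\to\infty$, and we assume $\kappa>0$. We have $p\geq Km$ where $b=0$, and $p\geq Kc^2-A$ where $b>0$. So \eqref{eq:angle} yields
\begin{equation}\label{eq:kappa}
c'\geq\kappa(1-c^2)\qquad\text{whenever } |c|\geq\tfrac12 \text{ or } b=0 .
\end{equation}

\begin{corollary}\label{cor:cone}
Let $\gamma$ be a trajectory with $\gamma([t_1,t_2])\subset M_0$.
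\begin{enumerate}
\item If $c(t_1)\geq\frac12$, then on $[t_1,t_2]$ we have $c\geq\frac12$ and $\theta(t)\leq2e^{-\kappa(t-t_1)}$. Moreover $\int_{t_1}^{t_2}\sin\theta\,dt\leq\pi/\kappa$.
\item If $b=0$ and $|c|<\frac12$ on $[t_1,t_2]$, then $t_2-t_1\leq2/\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the inequality $c\geq\frac12$ persists by \eqref{eq:kappa}, and $\theta'\leq-\kappa\sin\theta$. This bounds the integral and shows that $e^{\kappa t}\tan(\theta/2)$ is non-increasing. In (2) we have $c'\geq3\kappa/4$.
\end{proof}

The next lemma says that an aligned trajectory coming from outside $\mathcal C$ never reaches the zeros.

\begin{lemma}\label{lem:shield}
Let $K$ be large. If a trajectory satisfies $\gamma(t_0)\notin\mathcal C$ and $c(t_0)\geq\frac12$, then $\gamma(t)\in M_0$ and $c(t)\geq\frac12$ for all $t\geq t_0$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:cone}(1) it suffices to show that $\gamma$ does not reach $\overline U$. Suppose that it does, and let $t_1>t_0$ be the first such time. The corollary applies on $[t_0,t_1]$.

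We use the following estimate three times. Let $h\geq0$ be an $\ell$-Lipschitz function on some region, smooth and with $dh(T)\geq0$ where it is positive. Since $u=cT+u^\perp$ with $c>0$, we have $h'\geq-\ell\sin\theta$ where $h>0$. So if $\gamma([t,t'])$ lies in that region, with $[t,t']\subset[t_0,t_1]$, then
\begin{equation}\label{eq:drift}
h(\gamma(t))\leq h(\gamma(t'))+\ell\pi/\kappa .
\end{equation}

Suppose that $\gamma(t_1)$ lies in a source ball $B(o,r)$. Take $h=\operatorname{dist}(o,\cdot)$ and follow $\gamma$ backwards. By \eqref{eq:drift}, $h$ stays below $r/3+\pi/\kappa<2r/3$. Hence $\gamma(t_0)\in\mathcal C$, a contradiction.

Suppose now that $\gamma(t_1)$ lies in a saddle block. Let $[t_2,t_1]$ be the largest subinterval of $[t_0,t_1]$ ending at $t_1$ on which $\gamma$ lies in $\{|x|\leq4,\ |y|\leq\delta\}$. This set is contained in $\mathcal C$, so $t_2>t_0$. By \eqref{eq:drift} with $h=|y|$, on this interval $|y|\leq\delta/2+\pi/\kappa<\delta$. Therefore $|x(t_2)|=4$, and by symmetry we may assume $x(t_2)=4$. Also $|s(t_2)|\leq\frac14$.

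Next let $[t_3,t_2]$ be the largest subinterval ending at $t_2$ on which $\gamma$ lies in
\[
R=\{4\leq x\leq6,\ y\in N,\ |s|\leq\tfrac12\}\subset\mathcal C .
\]
Again $t_3>t_0$. By \eqref{eq:drift} with $h=|s|$, on this interval $|s|<\frac12$ for large $K$. So $x(t_3)$ is $4$ or $6$. If it were $4$, then $x'(t_3)=-c<0$, and $\gamma$ would lie in $R$ just before $t_3$, against maximality. Thus $x(t_3)=6$ and $x'(t_3)\leq0$.

The distance from $R$ to $M\setminus\mathcal C$ is at least $\frac12$. Hence $t_3-t_0\geq\frac12$, and $\theta(t_3)\leq2e^{-\kappa/2}$. On the compact set $R\cap\{x=6\}$ we have $dx(T)>0$, because $\tau<0$ there. For large $K$ this gives $x'(t_3)>0$, a contradiction.
\end{proof}

We can now describe all the trajectories.

\begin{theorem}\label{thm:asymptotic}
Let $K$ be large, and let $\gamma$ be a trajectory of \eqref{eq:force}. Then there is a time $t_*$ such that $\gamma([t_*,\infty))\subset M_0$ and one of the following holds:
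\begin{enumerate}
\item[(a)] $\theta(t)\leq2e^{-\kappa(t-t_*)}$ for all $t\geq t_*$;
\item[(b)] $u(t)=-T$ for all $t\geq t_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the conclusion fails for $\gamma$. Let $\Omega\subset SM$ be its $\omega$-limit set.

We first record a consequence of Corollary \ref{cor:cone}(1). If $\gamma$ eventually stays in $M_0$, then
\begin{equation}\label{eq:small}
|c(t)|<\tfrac12\quad\text{for all large }t .
\end{equation}
Indeed, if $c\geq\frac12$ at some late time, then (a) holds. If $c(t_k)\leq-\frac12$ for a sequence $t_k\to\infty$, apply the corollary to the reverse of $\gamma$, starting from $t_k$. For every fixed late time $t$ this gives $\pi-\theta(t)\leq2e^{-\kappa(t_k-t)}\to0$, so (b) holds.

\smallskip
\emph{Step 1: there is a time $t_0$ such that}
\begin{equation}\label{eq:star}
|c(t)|<\tfrac12\qquad\text{whenever } t\geq t_0\text{ and }\gamma(t)\notin\mathcal C .
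\end{equation}
If $c\geq\frac12$ at some point outside $\mathcal C$, then (a) holds by Lemma \ref{lem:shield}. Suppose that $c\leq-\frac12$ outside $\mathcal C$ at arbitrarily large times. Lemma \ref{lem:shield}, applied to the reverse of $\gamma$, shows that all of $\gamma$ lies in $M_0$ and has $c\leq-\frac12$. This contradicts \eqref{eq:small}.

\smallskip
\emph{Step 2: $\gamma([t_0,\infty))$ lies in one saddle block.}
The set $\mathcal C\cup\operatorname{supp}b$ is at a distance $d>0$ from the complement of the balls and blocks (take $d=1$ if there are none). Suppose that $\gamma(t)$ lies in this complement for some $t\geq t_0$. Then on $[t,t+d/2]$ we have $\gamma\in M_0$, $b=0$ and, by \eqref{eq:star}, $|c|<\frac12$. For large $K$ this contradicts Corollary \ref{cor:cone}(2). By connectedness, $\gamma([t_0,\infty))$ lies in a single ball or block.

In a source ball the orbits of $T$ are geodesics of $g$, so $w=0$. For $f=\frac12\operatorname{dist}(o,\cdot)^2$ we get $\beta_f=\operatorname{Hess}f(u,u)+K|v|^2>0$. By Lemma \ref{lem:convex}(2), $\Omega$ cannot lie over such a ball. So $\gamma([t_0,\infty))$ lies in a saddle block $\mathcal B$.

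\smallskip
\emph{Step 3: no non-empty compact invariant set lies over $\mathcal B\setminus P$.}
Let $\rho=\frac12|y|^2$, and write $u=(u_x,u_y)$. For $|x|\leq2$ we have $F(u)=Kv+\zeta w$, so $d\rho(F(u))\geq0$ by \eqref{eq:saddle} and Lemma \ref{lem:model}(2). For $|x|\geq2$, outside $P$, the vector $F(u)$ is parallel to $\partial_x$. Therefore
\begin{equation}\label{eq:rho}
\beta_\rho\geq|u_y|^2\qquad\text{over }\mathcal B\setminus P .
\end{equation}
By Lemma \ref{lem:convex}(2), a compact invariant set over $\mathcal B\setminus P$ would contain a whole trajectory with $u_y=0$. Such a trajectory is a line parallel to the $x$-axis, and it leaves $\mathcal B$. This proves the claim.

It follows that $\Omega$ has a point over the open set $P$, so $\gamma$ visits $P$ at arbitrarily large times. We increase $t_0$ so that $\gamma(t_0)\in P$. Every later excursion of $\gamma$ outside $P$ begins and ends in $\overline P\subset\{|y|<1\}$. By \eqref{eq:rho} and Lemma \ref{lem:convex}(1), we have $|y|<1$ for all $t\geq t_0$.

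\smallskip
\emph{Step 4: $|x|<11$ for all $t\geq t_0$.}
Otherwise there is a time interval on which $8\leq|x|\leq11$ and $|x|$ goes from $8$ to $11$. There $F(u)$ is parallel to $\partial_x$, so $u_y'=-\ip{F(u)}{u}u_y$. Thus $y$ moves monotonically along a straight line inside the unit ball, and $\int|u_y|\,dt\leq2$. On the other hand, \eqref{eq:star} gives $|u_x|=|c|<\frac12<|u_y|$. Hence $\int|u_y|\,dt\geq\int|u_x|\,dt\geq3$, a contradiction.

\smallskip
\emph{Step 5: $\gamma$ eventually stays in $Z$.}
At a point of $Z$ where $c=0$, Lemma \ref{lem:angle} gives $c'\leq-A+C=-1$. So if $c\leq0$ at some time, then $c<0$ afterwards, for as long as $\gamma$ stays in $Z$.

If $|x|>3$ for all $t\geq t_0$, we are done by Steps 3 and 4. Otherwise $|x|\leq3$ at some time, and $\gamma$ visits $P$ later. Let $t_1$ be the last time before this visit at which $|x|=3$. On $\{|x|=3\}$ we have $c=-|x|'$, so $c(t_1)\leq0$. At a first return to $\{|x|=3\}$ we would then have $c<0$, and also $c=-|x|'\geq0$. So there is no return, and $\gamma([t_1,\infty))\subset Z$.

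\smallskip
\emph{Step 6: conclusion.}
Since $Z\subset M_0$, the set $\Omega$ lies over $Z$, and $|c|\leq\frac12$ on $\Omega$ by \eqref{eq:small}. At a point of $\Omega$ where $|c|$ is maximal we have $c'=0$. There Lemma \ref{lem:angle} gives
\[
Kc^2\leq A+C+\Lambda|c|\leq2C+1+\tfrac12Kc^2+\frac{\Lambda^2}{2K}.
\]
For $K\geq\Lambda^2$ we obtain $Kc^2\leq4C+3$ at this point, and hence on all of $\Omega$. In particular $|Kc^2-A|\leq4C+3$ on $\Omega$.

Now take the linear function $f=y_1$. Over $Z$,
\[
\beta_f=(Kc^2-A)\ip{T}{\partial_{y_1}}+\ip{w}{\partial_{y_1}}+\Lambda\eta(1-c^2)|e|^2 .
\]
At the points of $\Omega$ over $\Pi$ this is at least $\frac34\Lambda|e|^2-(4C+3)-C$, which is positive by \eqref{eq:Lambda}. Outside $\Pi$ the first two terms vanish, and $\beta_f=\Lambda\eta(1-c^2)$. So $\beta_f\geq0$ on $\Omega$, with strict inequality over $P$. Lemma \ref{lem:convex}(2) now produces a non-empty compact invariant set over $\mathcal B\setminus P$. This contradicts Step 3.
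\end{proof}

\section{Existence of connections with prescribed closed geodesics}\label{sec:existence}

We come to the main results.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected manifold of dimension at least three, and let $L\subset M$ be a link, possibly empty. Then $M$ carries a geodesically complete torsion-free affine connection whose closed geodesics are exactly the components of $L$.
\end{theorem}

\begin{theorem}\label{thm:weyl}
Assume in addition that $\chi(M)\geq0$, and let $g$ be any Riemannian metric on $M$. Then there is a vector field $E$ such that the periodic solutions of the Gaussian thermostat of $(g,E)$ are exactly the components of $L$. The same is true of the closed geodesics of the metric connection \eqref{eq:metric} and of the Weyl connection \eqref{eq:weyl}.
\end{theorem}

We state some consequences before giving the proofs. The first two are the case $L=\emptyset$.

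\begin{corollary}
Every closed manifold of dimension at least three carries a complete torsion-free connection with no closed geodesic.
\end{corollary}

So neither the fundamental group nor the homology of the loop space forces a connection to have a closed geodesic. The corollary applies, for instance, to all closed hyperbolic manifolds of dimension at least three, including the six-dimensional ones, whose Euler characteristic is negative.

\begin{corollary}
Let $M$ be a closed manifold of odd dimension at least three, a sphere $S^n$ with $n\geq3$, or a projective space $\mathbb{CP}^k$ with $k\geq2$. Then every conformal structure on $M$ has a Weyl connection with no closed geodesic.
\end{corollary}

Taking $L$ to have $k$ components, we also see that every finite number of closed geodesics occurs.

\begin{corollary}
For every $k\geq0$, every closed manifold of dimension at least three carries a complete torsion-free connection with exactly $k$ geometrically distinct closed geodesics.
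\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the adapted pair of Proposition \ref{prop:adapted} and the force \eqref{eq:force}, with $K$ so large that Theorem \ref{thm:asymptotic} holds. The components of $L$ are orbits of $T$ in $M_0$, so they are periodic trajectories. Conversely, by Theorem \ref{thm:asymptotic} a periodic trajectory lies in $M_0$ and has $u\equiv T$ or $u\equiv-T$. It is therefore a closed orbit of $v$, that is, a component of $L$.

It remains to arrange completeness. Define
\[
\vartheta(u)=\zeta\,\ip{F(T)}{T}\ip{T}{u},\qquad \widetilde F(u)=F(u)-\vartheta(u)u .
\]
The one-form $\vartheta$ is smooth on $M$, and $\widetilde F$ has the same trajectories as $F$. Over $M_0$ the smooth function $\ip{\widetilde F(u)}{u}$ vanishes at $u=\pm T$. By compactness it is bounded there by a constant times $\sin\theta$.

By Theorem \ref{thm:asymptotic}, $\sin\theta$ is integrable on $[t_*,\infty)$ along every trajectory. Equation \eqref{eq:speed} for $\widetilde F$ then shows that the speed $\lambda$ stays bounded as $t\to\infty$. Hence the affine parameter $\int\lambda^{-1}dt$ tends to infinity. The same argument applies to the reverse trajectory. So the torsion-free connection determined by $\widetilde F$ is complete.
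\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
By Proposition \ref{prop:adapted} we may use the given metric and no saddle blocks. Then $b=\eta=0$, and \eqref{eq:force} becomes $F(u)=|u|^2E$ with $E=Kv+\zeta w$. Equation \eqref{eq:traj} is then the thermostat \eqref{eq:thermostat}. Its periodic solutions were determined in the first paragraph of the preceding proof.
\end{proof}

\section{Open problems}\label{sec:open}

We do not know whether Theorem \ref{thm:weyl} holds when $\chi(M)<0$, and our saddle block cannot be used to decide this. Suppose that $D$ preserves $g$ and that the orbits of a unit field $T$ are geodesics of $D$. Then $c'=\ip{u^\perp}{D_{u^\perp}T}$ is a quadratic form in $u^\perp$. It cannot be positive near $u=T$ and negative on the equator $c=0$, and we used both properties in $Z$. It would be interesting to know whether a negative Euler characteristic forces closed geodesics for Weyl connections.

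Our construction needs dimension at least three, through Lemma \ref{lem:plugs}, and we make no claim about surfaces. Nor does it produce Levi-Civita connections. In particular it leaves untouched the question of Allout and Chaib \cite[Problem 1.2]{AC} whether every complete compact Lorentzian manifold has a closed geodesic.

\appendix

\section{Aperiodic plugs}\label{app:plugs}

The material of this appendix is due to Wilson \cite{Wi} and Kuperberg \cite{Ku}.

A \emph{plug} is a nowhere zero vector field on $D^{n-1}\times[-1,1]$, equal to $\partial_t$ near the boundary, such that an orbit that enters at $(z,-1)$ and leaves does so at $(z,1)$. The point $z$ is \emph{trapped} if this orbit never leaves. The plug is \emph{aperiodic} if it has no closed orbit.

Suppose that aperiodic plugs are inserted in disjoint flow boxes of a vector field. A closed orbit of the new field crosses completely every box that it enters. Replacing these crossings by the original segments gives a closed orbit of the old field that meets no trapped point.

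\begin{theorem}[Kuperberg \cite{Ku}]\label{thm:kuperberg}
For $n=3$ there is a smooth aperiodic plug with a trapped point.
\end{theorem}

\begin{lemma}\label{lem:openplug}
For every $n\geq3$ there is an aperiodic plug for which all points of the disc of radius $\frac12$ are trapped.
\end{lemma}

\begin{proof}
For $n\geq4$, let $\Sigma=\mathbb T^2$ with an irrational linear field $Y$. For $n=3$, let $\Sigma=S^1$ with its rotation field $Y$. Embed $\Sigma\times D^k$ in the interior of $D^{n-1}$, where $k=n-1-\dim\Sigma$.

Choose a Morse function $h$ on $D^k\times[-1,0]$, equal to $t$ near the boundary, such that some gradient line starting on $\{t=-1\}$ converges to a local maximum. Such a function is obtained by adding a tall bump function to $t$ and perturbing. Choose a function $\psi$, supported in the interior and equal to $1$ at the critical points of $h$. On $\Sigma\times D^k\times[-1,0]$ take the field $\psi Y+\operatorname{grad}h$. On $\Sigma\times D^k\times[0,1]$ take the negative of its mirror image under $t\mapsto-t$. Extend by $\partial_t$.

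The mirror symmetry makes this field a plug. The basin of the local maximum gives a non-empty open set of trapped points. A closed orbit cannot cross $\{t=0\}$, so it lies over a critical point of $h$ or over its mirror image, and it is an orbit of $\pm Y$. For $n\geq4$ there is none. For $n=3$ there are finitely many. We destroy each of them by inserting the plug of Theorem \ref{thm:kuperberg} so that it meets a trapped point. Points that were trapped remain trapped.

Finally, conjugate by a compactly supported diffeomorphism of the open disc, so that the trapped set contains the disc of radius $\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:plugs}]
Cover the compact set $M\setminus O$ by finitely many compact flow boxes $D\times[-1,1]$, each contained in a larger flow box disjoint from $S$. We choose pairwise disjoint discs transverse to $v$, treating the boxes one at a time.

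Each segment $\{z\}\times[-1,1]$ meets the discs already chosen in a finite set. So there is a small horizontal disc, centered on this segment, that avoids them. Finitely many of the concentric discs of half the radius meet all segments of the box. After a small shift, the new discs lie at distinct heights and are therefore disjoint.

In the end, every orbit that meets $M\setminus O$ crosses one of the half-size discs. Thicken the discs to disjoint flow boxes away from $S$, and insert the plug of Lemma \ref{lem:openplug} in each. A closed orbit of the new field comes from a closed orbit of $v$ that avoids all half-size discs. That orbit is contained in $O$, hence in $S$, and so it has not been modified.
\end{proof}

\end{document}
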